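\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{On Einstein equations with cosmological constant in braneworld models with arbitrary warp functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the warp functions allowed by the Einstein equations with cosmological constant for a metric $\gamma+a^2g+b^2h$ on $B\times M\times K$, when $a$ and $b$ may depend on all three factors. The factors carry arbitrary metrics of any signature, and their dimensions are restricted only by $\dim M\geq2$. No symmetry, separability or analyticity is assumed. It is shown that every solution is, globally, either an ordinary warped product or a member of one of two explicit families. The main step is to prove that the expansion rate of $M$ is constant along $M$. For Randall-Sundrum (RS) and Dvali-Gabadadze-Porrati (DGP) metrics of this form, a projected Weyl tensor which is nonzero at one point forces the warp functions to be independent of the position on $M$. Thus the usual hypothesis of the braneworld Birkhoff theorem follows from the field equations, apart from exceptions which we list.
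\end{abstract}

\section{Introduction}

In the RS \cite{RS} and DGP \cite{DGP,Deffayet} models, the observed universe is a brane in a higher dimensional bulk. Away from the brane the only source is a cosmological constant, which may vanish. Exact bulk geometries are usually sought among warped products, so that the Einstein equations become equations for a few warp functions.

Gholami, Darabi and Haji-Badali \cite{GDH} studied this reduction for the RS metric and for the DGP cosmological metric
\begin{equation}\label{dgp}
\bar g=-d\tau^2+a^2(\tau,y)\,g+b^2(\tau,y)\,dy^2,
\end{equation}
and proposed warp functions obtained by separation of variables. The general Einstein metric of the form (\ref{dgp}) is known from the generalized Birkhoff theorem. See \cite{BDEL,BCG} for $g$ of constant curvature, and An and Wong \cite[Theorem 3.2]{AW} for arbitrary $g$. All these works assume that the warp functions do not depend on the coordinates $x$ of the metric $g$.

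For one fibre of dimension at least two this assumption is harmless, since an Einstein twisted product is then a warped product \cite{FGKU}. For two fibres the problem is harder, because each warp function can vary along the other fibre. Multiply warped, multiply twisted and sequential warped products \cite{DU,DR,Wang,DSU} exclude part of this dependence from the start. Full dependence is allowed in the four-dimensional Szekeres metrics \cite{Szekeres,Szafron,BS,PK}. Chakraborty and Debnath \cite{CD} extended those perfect fluid solutions to a flat fibre of any dimension together with one coordinate $y$. They derive $\partial_x\partial_\tau\log a=0$ when $\partial_ya\neq0$, and assume it otherwise. We know of no earlier classification for general fibres or a general base.

Here we treat the Einstein equations with cosmological constant for an arbitrary base, two arbitrary fibres and unrestricted warp functions. We prove the condition assumed in \cite{CD} in this setting, by restricting the equations to formal complex null geodesics. We then find all solutions which are not ordinary warped products in the given coordinates. The classification is Result \ref{main}.

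Section 2 describes the metric and its curvature. Section 3 proves that the expansion rate is constant along the fibre, and section 4 determines the warp functions. Sections 5 and 6 apply the classification to the RS and DGP metrics, and section 7 concludes.

\section{Twisted product model}

Let $(B,\gamma)$, $(M,g)$ and $(K,h)$ be smooth connected pseudo-Riemannian manifolds, with points $\tau$, $x$ and $y$, and let
\[
\dim B\geq1,\qquad p=\dim M\geq2,\qquad q=\dim K\geq1,\qquad n=p+q .
\]
For $q=1$ we take $K$ to be an open interval and $h=\eta\,dy^2$ with $\eta=\pm1$; a circle is replaced by its universal cover. On $\bar M=B\times M\times K$ we consider
\begin{equation}\label{metric}
\bar g=\gamma+a^2(\tau,x,y)\,g+b^2(\tau,x,y)\,h ,
\end{equation}
where $a$ and $b$ are smooth and positive. A positive function of $x$ can be moved from $a$ into $g$, and for $q\geq2$ a positive function of $y$ can be moved from $b$ into $h$. We call this \emph{rescaling the fibres}. The Einstein equations $\bar G=-\bar\Lambda\bar g$ read
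\begin{equation}\label{einstein}
\overline{\Ric}=\kappa\bar g,\qquad \kappa=\frac{2\bar\Lambda}{\dim\bar M-2}.
\end{equation}

The indices $i$ and $j$ refer to $M$ and $K$, and $d_B,d_M,d_K$ are the partial differentials. Unmarked $\nabla$, $\Delta$ and norms belong to $\gamma$. We put
\[
\alpha=\log a,\quad \beta=\log b,\quad \lambda=d_B\alpha,\quad \mu=d_B\beta,\quad \sigma=\mu-\lambda ,
\]
and write $\hat g=a^2g$ and $\hat h=b^2h$ for the metrics induced on the copies of $M$ and $K$. Direct computation (cf.\ \cite{MRS}) gives
\begin{align}
\overline{\Ric}|_B&=\Ric_\gamma-p\frac{\nabla^2a}{a}-q\frac{\nabla^2b}{b},\label{R1}\\
\overline{\Ric}(\cdot,\partial_i)|_B&=-(p-1)\partial_i\lambda-q(\partial_i\mu+\beta_i\sigma),\label{R2}\\
\overline{\Ric}(\cdot,\partial_j)|_B&=-(q-1)\partial_j\mu-p(\partial_j\lambda-\alpha_j\sigma),\label{R3}\\
\overline{\Ric}(\partial_i,\partial_j)&=-(p-1)(\alpha_{ij}-\beta_i\alpha_j)-(q-1)(\beta_{ij}-\beta_i\alpha_j),\label{R4}\\
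\overline{\Ric}|_M&=\Ric_{\hat g}-q\frac{\Hess_{\hat g}b}{b}
-\Big[\frac{\Delta_{\hat h}a+\Delta a}{a}+(p-1)\frac{|d_Ka|^2_{\hat h}+|\nabla a|^2}{a^2}+q\,\gamma(\lambda,\mu)\Big]\hat g .\label{R5}
\end{align}
The block $\overline{\Ric}|_K$ follows from (\ref{R5}) by exchanging the two fibres.

The solutions will be built from two known finite-dimensional spaces. The first, studied by He, Petersen and Wylie \cite{HPW}, is
\[
W=\{f\in C^\infty(B):\nabla^2f=fT\},\qquad T=\tfrac1n(\Ric_\gamma-\kappa\gamma).
\]
Its defining equation is a linear ordinary differential equation along geodesics. Hence an element of $W$ is determined by its value and differential at one point. The space carries the quadratic form of Kim and Kim \cite{KK},
\[
[f,f]=|\nabla f|^2+cf^2,\qquad c=\frac{\kappa+\tr T}{n-1}.
\]
This expression is constant on $B$. Indeed, the divergence of $\nabla^2f=fT$ and the Bianchi identity $\dv T=\frac12d\tr T$ give $f\,dc+2c\,df+2T(\nabla f,\cdot)=0$, and $f$ times the left side is $d[f,f]$.

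The second space goes back to Brinkmann \cite{Brinkmann}. Let $k_g$ be the scalar curvature of $g$ divided by $p(p-1)$, and let a circle denote the trace-free part. We set
\[
V(g)=\{f\in C^\infty(M):\Hess_g^\circ f=0\},\qquad
\langle f,f\rangle_g=k_gf^2+\tfrac2pf\Delta_gf-|df|_g^2 .
\]
Both quadratic forms are extended to bilinear forms by polarization. For any positive $f$, the quantity $\langle f,f\rangle_g$ is the value of $k$ for $f^{-2}g$. Therefore positive functions satisfy
\begin{equation}\label{conf}
\langle f_1/\psi,f_2/\psi\rangle_{\psi^{-2}g}=\langle f_1,f_2\rangle_g .
\end{equation}
We call $g$ Einstein if $\Ric_g=(p-1)k_gg$ with $k_g$ constant, also when $p=2$. In that case the divergence of $\Hess_gf=Lg$ shows that $\langle1,f\rangle_g=L+k_gf$ is constant. It follows that $\dim V(g)\leq p+2$, and that $\langle f,f\rangle_g$ is constant on $M$ for $f\in V(g)$.

\section{Expansion rate of the fibre}

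In this section we show that (\ref{einstein}) implies $\partial_i\lambda=0$. The auxiliary symbols introduced here are local to the section.

Fix a point of $\bar M$ and any geodesic of $B$ through its first component, with affine parameter again called $\tau$. Fix also a null vector $\xi\in T_xM\otimes\mathbb C$. Replace $g$, $\alpha$ and $\beta$ by their Taylor series, and solve the geodesic equation of $g$ by a formal power series $x(t)$ with initial velocity $\xi$. This formal geodesic is null. Substituting it, with $y$ fixed, turns $\alpha$ and $\beta$ into elements of the integral domain $\mathbb C[[\tau,t]]$. Substitution respects the chain rule, so no convergence is needed.

Let a dot and a prime denote $\partial_\tau$ and $\partial_t$, so that $\lambda=\dot\alpha$ and $\mu=\dot\beta$. Eqs.\ (\ref{R2}) and (\ref{R1}), and Eq.\ (\ref{R5}) evaluated on $(x',x')$, give
\begin{gather}
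(p-1)\lambda'+q(\mu'+\sigma\beta')=0,\label{F1}\\
\partial_t\big[p(\dot\lambda+\lambda^2)+q(\dot\mu+\mu^2)\big]=0,\label{F2}\\
\partial_\tau\big[(p-2)(\alpha''-\alpha'^2)+q(\beta''+\beta'^2-2\alpha'\beta')\big]=0.\label{F3}
\end{gather}
Here we used that the bracket in (\ref{F2}) depends only on the base, and that the bracket in (\ref{F3}) equals $\Ric_g(x',x')$.

Put $u=\beta'$ and $\zeta=\lambda'/q$. By (\ref{F1}),
\[
\dot u=\mu'=-\tilde P,\quad \sigma'=-\tilde N,\qquad
\tilde P=\sigma u+(p-1)\zeta,\quad \tilde N=\sigma u+(n-1)\zeta .
\]
Define the operators $\mathcal T=\partial_\tau+2\lambda$ and $\mathcal D=\partial_t-2\alpha'$, and let $S=\mathcal T\sigma$ and $U=\mathcal Du$. Then $\mathcal T(\sigma u)=uS-\sigma\tilde P$ and $\mathcal D(\sigma u)=\sigma U-u\tilde N$. Eqs.\ (\ref{F2}) and (\ref{F3}) become $p\mathcal T\zeta=\mathcal T\tilde P+2\sigma\tilde P$ and $(p-2)\mathcal D\zeta=\mathcal D\tilde P+2u\tilde N$, that is,
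\begin{equation}\label{zeta}
\mathcal T\zeta=uS+\sigma\tilde P,\qquad \mathcal D\zeta=-\sigma U-u\tilde N .
\end{equation}
Equality of the mixed derivatives of $\sigma$ and of $u$ gives
\begin{equation}\label{SU}
\begin{aligned}
S'&=-\mathcal T\tilde N+2q\zeta\sigma=-nuS-\sigma(n\tilde P-2\tilde N),\\
\dot U&=-\mathcal D\tilde P-2q\zeta u=(p-2)\sigma U+u\big((p-2)\tilde N+2\tilde P\big).
\end{aligned}
\end{equation}
The operator $\mathcal T\mathcal D-\mathcal D\mathcal T$ is multiplication by $-4q\zeta$. Applying it to $\zeta$ and using (\ref{zeta}), we find
\[
-4q\zeta^2=-2SU+2\tilde P\tilde N-\sigma(\dot U+\mathcal D\tilde P)-u(S'+\mathcal T\tilde N).
\]
The last two terms cancel by (\ref{SU}), so
\begin{equation}\label{constraint}
SU=\tilde P\tilde N+2q\zeta^2 .
\end{equation}

Suppose now that $\zeta\neq0$. Then $\sigma\neq0$ and $u\neq0$, since otherwise $\tilde N=(n-1)\zeta$ or $\tilde P=(p-1)\zeta$ would vanish. In the field of fractions we define three elements and two derivations,
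\[
z=\frac{\zeta}{\sigma u},\quad s=\frac S{\sigma^2},\quad r=\frac U{u^2},\qquad
X=\frac1\sigma\partial_\tau,\quad Y=\frac1u\partial_t ,
\]
together with the following polynomials in $z$:
\begin{gather*}
P=1+(p-1)z,\qquad N=1+(n-1)z,\qquad Q=PN+2qz^2=1+Q_1z+Q_2z^2,\\
e=2P+p-2,\qquad f=2N-n,\qquad \rho_1=nP-2N,\qquad \rho_2=(p-2)N+2P .
\end{gather*}
Thus $Q_1=p+n-2$ and $Q_2=(p-1)(n-1)+2q$. The preceding equations take the form
\begin{equation}\label{system}
\begin{aligned}
Xz&=(1-z)s+(1+z)P, &\qquad Yz&=-(1+z)r-(1-z)N,\\
Xr&=er+\rho_2, & Ys&=fs-\rho_1,\\
sr&=Q, & XY-YX&=PY-NX .
\end{aligned}
\end{equation}

The element $z$ is not a constant. If it were, the first line of (\ref{system}) would give $(1-z^2)Q=(1-z^2)PN$, and hence $z=\pm1$. But $z=1$ gives $Xz=2p\neq0$, and $z=-1$ gives $Yz=2(n-2)\neq0$. So $z$ is transcendental over $\mathbb C$. In particular $Q$, $s$ and $r$ are nonzero.

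We need one further integrability condition. A subscript $z$ denotes the derivative of a polynomial. From $sr=Q$ we have
\begin{equation}\label{prod}
r\,Xs=Q_z\,Xz-s\,Xr,\qquad s\,Yr=Q_z\,Yz-r\,Ys .
\end{equation}
Define
\begin{align*}
\Pi&=r\,(Xz\,Ys-Yz\,Xs)=r\,Xz\,Ys+s\,Yz\,Xr-Q_z\,Xz\,Yz,\\
\Xi&=2\,Xr\,Ys+r\,XYs+s\,XYr-Q_{zz}\,Xz\,Yz-Q_z\,XYz .
\end{align*}
Multiplying the two equations (\ref{prod}) gives $Q(Xs\,Yr-Ys\,Xr)=-Q_z\Pi$. The identity $XY(sr-Q)=0$ says that $Xs\,Yr-Ys\,Xr=-\Xi$. Hence
\begin{equation}\label{key}
Q\,\Xi=Q_z\Pi .
\end{equation}
The second derivatives in $\Xi$ follow from (\ref{system}):
\begin{align*}
r\,XYs&=f\,r\,Xs+(2N_zQ-\rho_{1,z}\,r)\,Xz,\\
s\,XYr&=(e+P)\,s\,Yr+(2P_zQ+\rho_{2,z}\,s)\,Yz-N\,s\,Xr,\\
XYz&=(f-r)\,Xz-(1+z)\,Xr .
\end{align*}
After inserting (\ref{system}) and (\ref{prod}), both $\Pi$ and $\Xi$ become linear combinations of $(1-z)s$, $(1+z)r$ and $1$. The three coefficients of $\Pi$ are
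\begin{gather*}
fQ-\rho_2N+(1-z)NQ_z=2qz\big(3+(2n-3)z\big),\\
-eQ-\rho_1P+(1+z)PQ_z=2qz\big(3+(2p-1)z\big),\\
Q\big[(1+z)(fP-\rho_2)-(1-z)(eN+\rho_1)\big]+(1-z^2)(Q+PN)Q_z=2qz\,G .
\end{gather*}
The three coefficients of $\Xi$ are
\begin{gather*}
2N_zQ-(\rho_2N)_z+(1-z)NQ_{zz}=2q\big(3+2(2n-3)z\big),\\
-2P_zQ-(\rho_1P)_z+(1+z)PQ_{zz}=2q\big(3+2(2p-1)z\big),\\
\begin{aligned}
&Q\big[(1+z)(2PN_z-\rho_{2,z})+(1-z)(Q_z-2NP_z-\rho_{1,z})-fP-eN\big]-2\rho_1\rho_2\\
&\quad+Q_z\big[(1+z)\rho_2-(1-z)(e+P)N\big]+(1-z^2)(Q+PN)Q_{zz}=2q\,H .
\end{aligned}
\end{gather*}
In these formulas
\begin{align*}
G&=6+5Q_1z+4(Q_2-1)z^2-3Q_1z^3-2Q_2z^4,\\
H&=6+7Q_1z+(8Q_2-12q-2)z^2-3Q_1z^3-4Q_2z^4 .
\end{align*}
Writing $\Sigma=(1-z)s+(1+z)r$ and $\Theta=(2n-3)(1-z)s+(2p-1)(1+z)r$, we have therefore
\begin{equation}\label{PiXi}
\Pi=2qz\,(3\Sigma+z\Theta+G),\qquad \Xi=2q\,(3\Sigma+2z\Theta+H).
\end{equation}

Substitute (\ref{PiXi}) and $r=Q/s$ in (\ref{key}), and multiply by $s$. The outcome is a quadratic equation for $s$, whose leading coefficient is a polynomial in $z$ with constant term $6q$. So $s$ is algebraic over $\mathbb C(z)$. Applying $X$ and $Y$ to its minimal polynomial gives $Xz\,Ys=Yz\,Xs$, that is, $\Pi=0$. Then $\Xi=0$ by (\ref{key}), and (\ref{PiXi}) yields
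\[
\Sigma=-2-Q_1z+(2-4q)z^2+Q_1z^3,\qquad
\Theta=-2Q_1+(12q-4Q_2-2)z+2Q_2z^3 .
\]
On the other hand, the definitions of $\Sigma$ and $\Theta$ give
\begin{equation}\label{final}
\big[\Theta-(2p-1)\Sigma\big]\big[(2n-3)\Sigma-\Theta\big]=4(q-1)^2(1-z^2)Q .
\end{equation}
Since $z$ is transcendental, this is an identity of polynomials. The coefficient of $z^6$ gives
\[
\big[3q-2p(p-1)\big]\big[(2n-5)(n-2)+3(p-2)\big]=0 .
\]
The second factor is positive, so $3q=2p(p-1)\geq2p$. At $z=1$ we have $\Sigma=-4q$ and $\Theta=8q-2pn$. For every number $l\geq2p-1$, and in particular for $l=2p-1$ and $l=2n-3$, it follows that
\[
(\Theta-l\Sigma)|_{z=1}\geq6pq+4q-2p^2>0 .
\]
Thus the left side of (\ref{final}) is nonzero at $z=1$, while the right side vanishes there. This contradiction proves $\zeta=0$.

Consequently $\xi(\lambda)=0$ at the chosen point. The complex null vectors span $T_xM\otimes\mathbb C$ because $p\geq2$, and the geodesic of $B$ was arbitrary. For $q\geq2$ the two fibres may be exchanged. We have proved the following.

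\begin{result}\label{rate}
If the metric (\ref{metric}) satisfies (\ref{einstein}), then $d_B\log a$ is independent of $x$. If $q\geq2$, then $d_B\log b$ is independent of $y$.
\end{result}

\section{Warp functions}

By Result \ref{rate}, the vanishing of (\ref{R2}) and (\ref{R3}) gives
\begin{equation}\label{first}
\partial_i\lambda=0,\qquad (q-1)\partial_j\mu=0,\qquad
d_B\Big(\frac{\partial_ib}{a}\Big)=0,\qquad d_B\Big(\frac{\partial_ja}{b}\Big)=0 .
\end{equation}
Conversely, (\ref{first}) makes (\ref{R2}) and (\ref{R3}) vanish. Given the first two equations, the third says that $b\sigma$ is independent of $x$. For $q\geq2$ the fourth says that $a\sigma$ is independent of $y$.

Consider the tensor
\begin{equation}\label{E}
E=\frac{\nabla^2a}{a}-T=\nabla\lambda+\lambda\otimes\lambda-T ,
\end{equation}
which is independent of $x$. By (\ref{R1}),
\[
\nabla^2a=(T+E)a,\qquad \nabla^2b=\big(T-\tfrac pqE\big)b .
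\]
By (\ref{first}), $\partial_ib$ satisfies the same linear equation on $B$ as $a$, and $\partial_ja$ the same one as $b$. Comparing with the $x$-derivative of the second equation and the $y$-derivative of the first, we obtain
\begin{equation}\label{dich}
E\,\partial_ib=0,\qquad \partial_j\big(a^{n/q}E\big)=0 .
\end{equation}

Suppose first that $E\neq0$ at some point $(\tau_1,y_1)$. By (\ref{dich}), $E(\tau_1,y)\neq0$ for all $y$, and $\partial_ib=0$ on $\{\tau_1\}\times M\times K$. By (\ref{first}), $\partial_ib=0$ everywhere. Now (\ref{R4}) gives $\alpha_{ij}=0$, so $d_M\alpha$ depends on neither $\tau$ nor $y$. After rescaling $g$, the function $a$ is independent of $x$, and (\ref{R5}) shows that $g$ is Einstein. For $q\geq2$ the same argument applies to $K$.

From now on let $E\equiv0$, so that $a$ and $b$ belong to $W$ for each $(x,y)$. Fix $\tau_0\in B$ and let $a_0,b_0$ be the values of $a,b$ there. We write
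\begin{equation}\label{RF}
a=a_0R,\qquad b=b_0R+F,\qquad R,F\in W,\quad R(\tau_0)=1,\quad F(\tau_0)=0 .
\end{equation}
The differentials of $R$ and $F$ at $\tau_0$ are $\lambda$ and $b\sigma$. Hence, as elements of $W$, they depend only on $y$. If $F\equiv0$, then $\sigma=0$, and (\ref{R3}) shows that $R$ is also independent of $y$. The metric is then a warped product with the single fibre $M\times K$. We may therefore assume that $F(y_1)\neq0$ for some $y_1$.

Eq.\ (\ref{R5}) now takes the form $\overline{\Ric}|_M-\kappa\hat g=\mathcal A+q\mathcal B$, where
\begin{align}
\mathcal A&=\Ric_{\hat g}-(p-1)\big(|d_Ka|^2_{\hat h}+[a,a]\big)g,\label{A}\\
\mathcal B&=-\frac ab\Big(\frac{\Hess_{\hat g}b}{a}+\Big(\frac{b\,\Delta_{\hat h}a}{q}+[a,b]\Big)g\Big).\label{B}
\end{align}
By (\ref{first}), the connection of $\hat g$ and the forms $d_Mb/a$, $\vartheta=d_Ka/b$ and $(q-1)d_K\beta$ are independent of $\tau$. Moreover,
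\[
|d_Ka|^2_{\hat h}=|\vartheta|_h^2,\qquad b\,\Delta_{\hat h}a=\dv_h\vartheta+(q-1)h(d_K\beta,\vartheta).
\]
Hence $\mathcal A$ and $(b/a)\mathcal B$ are independent of $\tau$. Where $F(y)\neq0$, the ratio $b/a$ is not constant on $B$. It follows that
\begin{equation}\label{split}
\mathcal A=\mathcal B=0\qquad\text{whenever }F(y)\neq0 .
\end{equation}
The block along $K$ has an analogous decomposition $\mathcal A_K+p\mathcal B_K$.

\medskip
\noindent\emph{The case $q\geq2$.}
Put $C=R(y_1)$, $S=F(y_1)$ and $\omega=dS(\tau_0)\neq0$. Since $b\sigma$ is independent of $x$ and $a\sigma$ of $y$, we have $\sigma(\tau_0,x,y)=\delta(x,y)\,\omega$ with $\delta>0$. In particular $F(y)\neq0$ for all $y$. At $\tau_0$ the form $\mu$ depends only on $x$, and $\lambda$ only on $y$. Hence, at this point,
\[
\mu=dC+u(x)\omega,\qquad \lambda=dC+v(y)\omega,\qquad \delta=u-v .
\]
The functions $a_0\delta$ and $b_0\delta$ depend only on $x$ and only on $y$, respectively. Rescaling the fibres makes both equal to $1$. Since elements of $W$ are determined by their value and differential at $\tau_0$, we obtain
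\begin{equation}\label{sol2}
a=\frac{C+vS}{u-v},\qquad b=\frac{C+uS}{u-v}.
\end{equation}
For any functions of this form, $\partial_ja/b=v_j/\delta$ and $\partial_ib/a=-u_i/\delta$, so (\ref{first}) holds. Also, $\alpha_j/b$ is independent of $x$ and $\beta_i/a$ of $y$, so both brackets in (\ref{R4}) vanish. Thus the remaining Einstein equations are exactly $\mathcal A=\mathcal B=\mathcal A_K=\mathcal B_K=0$, and it suffices to impose them at $\tau_0$.

There $\hat g=\delta^{-2}g$ and $\hat h=\delta^{-2}h$. With $J=|du|_g^2+|dv|_h^2+[C+uS,C+vS]$, the conformal change formulas give
\[
\mathcal B=\frac{\Hess_gu}{\delta}-\Big(\frac{J}{\delta^2}+\frac{\Delta_hv}{q\delta}\Big)g,\qquad
\mathcal B_K=-\frac{\Hess_hv}{\delta}-\Big(\frac{J}{\delta^2}-\frac{\Delta_gu}{p\delta}\Big)h .
\]
These tensors vanish if and only if, for some functions $L_u(x)$ and $L_v(y)$,
\begin{equation}\label{hess}
\Hess_gu=L_u\,g,\qquad \Hess_hv=L_v\,h,\qquad \delta(L_u-L_v)=J .
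\end{equation}
Then $\Ric_{\hat g}=\Ric_g+(p-1)(2L_u/\delta-|du|_g^2/\delta^2)g$, and similarly for $\hat h$ with $-L_v$ in place of $L_u$. So $\mathcal A=\mathcal A_K=0$ means that $\Ric_g^\circ=0$, $\Ric_h^\circ=0$ and
\begin{equation}\label{kk}
k_g\delta=-L_u-L_v-[S,C+vS],\qquad k_h\delta=L_u+L_v+[S,C+uS].
\end{equation}
Adding these equations gives $k_g(x)+k_h(y)=[S,S]$, so both curvatures are constant. Either equation then reads $(L_u+k_gu)+(L_v+k_hv)=-[C,S]$. Using these two relations, one finds
\[
\langle u,u\rangle_g+\langle v,v\rangle_h-[C,C]=\delta(L_u-L_v)-J .
\]
Therefore (\ref{hess}) and (\ref{kk}) hold precisely when $g$ and $h$ are Einstein, $u\in V(g)$, $v\in V(h)$, and
\begin{equation}\label{alg}
k_g+k_h=[S,S],\qquad \langle1,u\rangle_g+\langle1,v\rangle_h=-[C,S],\qquad
\langle u,u\rangle_g+\langle v,v\rangle_h=[C,C].
\end{equation}
Conformal factors which split as a sum, like $u-v$, are familiar from conformally Einstein products \cite{KR}.

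\medskip
\noindent\emph{The case $q=1$.}
A prime now denotes $\partial_y$. Eq.\ (\ref{R4}) vanishes exactly when $a'/(ab)$ is independent of $x$. Let $w(y)$ be its value at $\tau_0$. By (\ref{first}), $a'=wa_0b$, which by (\ref{RF}) means $R'=wF$. Put $\varphi=b_0$ and $g_y=a_0^2g$, so that $g_y'=2w\varphi g_y$. With $k=\eta w^2+[R,R]$, Eqs.\ (\ref{A}) and (\ref{B}) at $\tau_0$ become
\begin{equation}\label{AB1}
\mathcal A=\Ric_{g_y}-(p-1)k\,g_y,\qquad
-\varphi\mathcal B=\Hess_{g_y}\varphi+\big(k\varphi+\eta w'+[R,F]\big)g_y .
\end{equation}
The Einstein equation along $K$ is $\tr\mathcal B=0$. Together with $\mathcal A+\mathcal B=0$ it gives $\mathcal A=\Ric^\circ_{g_y}=\varphi^{-1}\Hess^\circ_{g_y}\varphi$. The conformal variation of the trace-free Ricci tensor is therefore
\[
\mathcal A'=-(p-2)\,w\Hess^\circ_{g_y}\varphi=-(p-2)\,w\varphi\,\mathcal A .
\]
By (\ref{split}), $\mathcal A$ vanishes at $y_1$. Hence $\mathcal A=\mathcal B=0$ for all $y$, including those with $F(y)=0$.

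Rescale so that $g=g_{y_1}$, which is Einstein. Put $\psi=1/a_0$ and $\chi=\psi\varphi$, so that $\psi'=-w\chi$ and $\psi(y_1)=1$. The identity
\begin{equation}\label{hessconf}
\psi\Hess^\circ_{g_y}\varphi=\Hess_g^\circ\chi-\varphi\Hess_g^\circ\psi
\end{equation}
gives $(\Hess_g^\circ\psi)'=-w\varphi\Hess_g^\circ\psi$. Thus $\psi(y)\in V(g)$ for all $y$, and then $\chi(y)\in V(g)$. By (\ref{conf}), the traces of (\ref{AB1}) are the last two equations in
\begin{gather}
a=\frac R\psi,\qquad b=\frac{R\chi}{\psi}+F,\label{sol1}\\
R'=wF,\qquad \psi'=-w\chi,\qquad \eta w'=-[R,F]-\langle\psi,\chi\rangle_g,\label{ode}\\
\langle\psi,\psi\rangle_g=[R,R]+\eta w^2 .\label{integral}
\end{gather}
Conversely, let $g$ be Einstein, and let curves $R,F$ in $W$ and $\psi,\chi$ in $V(g)$ obey these equations, normalized as in (\ref{RF}). Then $\partial_ib/a=\psi\,\partial_i(\chi/\psi)$, $a'/b=w/\psi$ and $a'/(ab)=w/R$. So (\ref{first}) holds and (\ref{R4}) vanishes. The metrics $\psi^{-2}g$ are Einstein, and (\ref{conf}) and (\ref{hessconf}) give $\mathcal A=\mathcal B=0$. All the Einstein equations follow, and the classification is complete.

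\begin{result}\label{main}
Let the metric (\ref{metric}) satisfy the Einstein equations (\ref{einstein}), and fix $\tau_0\in B$. After rescaling the fibres, one of the following holds on the whole of $\bar M$.
\begin{enumerate}
\item[(i)] The metric $g$ is Einstein, and $a$ and $b$ are independent of $x$. If $q\geq2$, then $h$ is also Einstein, and $a$ and $b$ are functions on $B$.
\item[(ii)] $\bar g=\gamma+R^2g_0$, where $R\in W$ and $g_0=a_0^2g+b_0^2h$ is a metric on $M\times K$ with $\Ric_{g_0}=(n-1)[R,R]\,g_0$.
\item[(iii)] $q\geq2$, the metrics $g$ and $h$ are Einstein, and $a,b$ are given by (\ref{sol2}). Here $C,S\in W$, $u\in V(g)$ and $v\in V(h)$ satisfy (\ref{alg}), with $C(\tau_0)=1$, $S(\tau_0)=0$ and $S\neq0$.
\item[(iv)] $q=1$, the metric $g$ is Einstein, and $a,b$ are given by (\ref{sol1}). Here the function $w(y)$ and the curves $R,F:K\to W$ and $\psi,\chi:K\to V(g)$ satisfy (\ref{ode}) and (\ref{integral}), with $R(\tau_0)=1$, $F(\tau_0)=0$ and $F\not\equiv0$.
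\end{enumerate}
If the tensor $E$ of (\ref{E}) is nonzero at one point, then (i) holds. Conversely, all data in (ii)--(iv) for which $a$ and $b$ are positive give solutions of (\ref{einstein}).
\end{result}

The condition in (ii) is the standard Einstein condition for a warped product \cite{ONeill}. In (i), what remains of (\ref{R1})--(\ref{R5}) are likewise the usual warped product equations. In (iv), the curves $F$ and $\chi$ are free, subject to the normalization and positivity. Then (\ref{ode}) is a linear system of ordinary differential equations for $(R,\psi,w)$, and it preserves (\ref{integral}).

The families (iii) and (iv) need a special base. In both, $a$ and $b$ are linearly independent elements of $W$ for some $(x,y)$. As in \cite{HPW}, the vector field $a\nabla b-b\nabla a=a^2\nabla(b/a)$ is Killing, since its covariant derivative is antisymmetric. It has no zero, because at a zero the values and differentials of $a$ and $b$ would be proportional. In particular $b/a$ has no critical point. This gives a two-fibre counterpart of the theorem in \cite{FGKU}.

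\begin{result}\label{closed}
If $B$ is closed, or has no nowhere vanishing Killing field, then every Einstein metric (\ref{metric}) is an ordinary warped product of type (i) or (ii).
\end{result}

Some such hypothesis on $B$ is necessary. Let $\gamma_0$, $g_1$ and $h_1$ be Ricci-flat, and take
\[
\gamma=-dt^2+\gamma_0,\qquad g=2(d\rho^2+e^{2\rho}g_1),\qquad h=2(d\theta^2+e^{2\theta}h_1).
\]
For $\kappa=0$, the choice $C=1$, $S=t$, $u=e^\rho$, $v=-e^\theta$ satisfies (\ref{alg}), with $k_g=k_h=-\frac12$. So
\[
\bar g=-dt^2+\gamma_0+\frac{(1-te^\theta)^2g+(1+te^\rho)^2h}{(e^\rho+e^\theta)^2}
\]
is Ricci-flat, and each of its warp functions depends on all three factors.

\section{RS model}

We now take $B$ to be an interval, with $\gamma=\epsilon\,d\tau^2$ and $\epsilon=\pm1$, and denote $\partial_\tau$ by a dot. In the RS model $\epsilon=1$, the brane is $\{\tau_0\}\times M\times K$, and $\tau$ is the Gaussian normal coordinate in the bulk on one side of it. We have
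\[
c=\frac\kappa n=\frac{2\bar\Lambda}{n(n-1)},\qquad W=\{f:\ddot f=-\epsilon cf\},\qquad [f,f]=\epsilon\dot f^2+cf^2 .
\]
The warp functions in (ii)--(iv) are thus exponential, linear or trigonometric in $\tau$, according as $\epsilon\bar\Lambda$ is negative, zero or positive.

In case (ii) the bulk equations reduce to Einstein equations on the brane, with cosmological constant $\Lambda=\frac12(n-1)(n-2)[R,R]$. The RS choice $c=-\ell^{-2}$, $R=e^{-\tau/\ell}$ has $[R,R]=0$. This is the vacuum reduction discussed in \cite{GDH}.

The sectional curvatures of the planes spanned by $\partial_\tau$ and a non-null direction of $M$ or $K$ are $-\epsilon\ddot a/a$ and $-\epsilon\ddot b/b$. They equal $c$ exactly when $E=0$. Hence $E$ vanishes exactly when the projected Weyl tensor, obtained by contracting the bulk Weyl tensor twice with $\partial_\tau$, vanishes.

We can also compute the whole curvature in cases (iii) and (iv). The components with one index $\tau$, or with three indices on one fibre and one on the other, are multiples of the individual terms of (\ref{R2})--(\ref{R4}). These terms vanish separately. The Hessians $\Hess_{\hat g}b$ and $\Hess_{\hat h}a$ are pure trace. Therefore the components with two indices on each fibre are those of constant curvature
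\[
-\frac{\Delta_{\hat g}b}{pb}-\frac{\Delta_{\hat h}a}{qa}-\gamma(\lambda,\mu),
\]
which equals $c$ because $\mathcal B=0$. Finally, by the Gauss equation and $\mathcal A=0$, the components along $M$ differ from constant curvature $c$ by the Weyl tensor of $\hat g$. The same holds along $K$. We conclude the following.

\begin{result}\label{weyl}
Let $\dim B=1$ and let (\ref{metric}) be Einstein. If the projected Weyl tensor is nonzero at one point, then the metric is of type (i). In types (iii) and (iv), the covariant Weyl tensor of $\bar g$ is $a^2\,\mathrm{Weyl}(g)+b^2\,\mathrm{Weyl}(h)$. In particular these types have constant curvature when $p,q\leq3$.
\end{result}

\section{DGP cosmological model}

Finally let $\dim B=q=1$, so that
\begin{equation}\label{gendgp}
\bar g=\epsilon\,d\tau^2+a^2(\tau,x,y)\,g+\eta\,b^2(\tau,x,y)\,dy^2 .
\end{equation}
For $(\epsilon,\eta)=(-1,1)$ this is (\ref{dgp}) with unrestricted warp functions. For $(\epsilon,\eta)=(1,-1)$ it is the Gaussian normal form used in brane cosmology, with time $y$ and lapse $b$.

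It remains to integrate type (i), which is the setting of the known Birkhoff theorem \cite{BDEL,BCG,AW}. We include the short calculation. By (\ref{first}), $a'=w(y)b$. Eq.\ (\ref{R1}) and the equation along $K$ give
\[
\epsilon\Big(p\frac{\ddot a}a+\frac{\ddot b}b\Big)=-(p+1)c,\qquad \epsilon\dot a\dot b+\eta w'=\epsilon\ddot a\,b .
\]
Hence $L=\epsilon\dot a^2+\eta w^2$ satisfies $dL=2\epsilon\ddot a\,da$, and (\ref{R5}) becomes
\[
2\epsilon a\ddot a=(p-1)(k_g-L)-(p+1)ca^2 .
\]
It follows that $m=a^{p-1}(k_g-L-ca^2)$ is constant. With $f(a)=k_g-ca^2-ma^{1-p}$, the full system is
\begin{equation}\label{kottler}
a'=wb,\quad \epsilon\dot a^2+\eta w^2=f,\quad 2\epsilon\ddot a=f_a,\quad
2\epsilon\ddot b=f_{aa}b,\quad 2(\epsilon\dot a\dot b+\eta w')=f_ab .
\end{equation}
Where $w\dot a\neq0$, the last three equations follow from the first two. There $a$ is found by one quadrature, and $b=a'/w$. Combining this with Results \ref{main} and \ref{weyl}, we obtain the five-dimensional statement.

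\begin{result}\label{five}
Let $g$ be any three-dimensional metric and let (\ref{gendgp}) satisfy the Einstein equations with cosmological constant. Then $\bar g$ has constant curvature, or it is a warped product $\epsilon\,d\tau^2+R^2(\tau)g_0$ with $g_0$ a four-dimensional Einstein metric, or, after rescaling, $g$ has constant curvature and $a,b$ are independent of $x$ and satisfy (\ref{kottler}).
\end{result}

The first equation in (\ref{kottler}) comes from $\bar G_{\tau y}=-p\,(b/a)\,\partial_\tau(a'/b)$. This component is taken to vanish identically in \cite{GDH}. For separated functions $a=a_1(\tau)a_2(y)$ and $b=b_1(\tau)b_2(y)$, it requires that $a_2$ or $a_1/b_1$ be constant. The separated solutions proposed there do not meet this condition for general values of their constants, and we have not used the curvature formulas of that paper.

The product structure in (\ref{gendgp}) cannot be dropped. Gibbons, L\"u and Pope \cite[Eq.\ (18)]{GLP} give the Ricci-flat metric
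\[
-d\tau^2+(\tau+\Phi)\,d\mathbf x^2+(\tau+\Phi)^{-1}(dy+A)^2,\qquad dA=*\,d\Phi ,
\]
where $\Phi$ is harmonic on a domain of $\mathbb R^3$. Its expansion rate $1/(2\tau+2\Phi)$ depends on $\mathbf x$. So Result \ref{rate} fails if $dy$ is replaced by a non-integrable one-form.

\section{Conclusion}

The closest earlier results on metrics of the form (\ref{metric}) were the following.
\begin{itemize}
\item For $\dim B=q=1$ and warp functions independent of $x$, the Einstein metrics are given by the Birkhoff theorem \cite{BCG,AW}.
\item For $\dim B=q=1$ and flat $g$, dependence on $x$ was treated for $p=2$ in \cite{Szekeres,Szafron,BS}. For larger $p$ it was treated in \cite{CD}, under an assumption on the expansion rate. These works also allow matter, which we do not.
\end{itemize}
For a bulk whose only source is a cosmological constant, we have removed the restrictions on the base, the fibres and the dependence of the warp functions, keeping only $p\geq2$. The field equations force an ordinary warped product, except for the families (\ref{sol2}) and (\ref{sol1}). The first family is governed by three algebraic relations, and the second by a linear system of ordinary differential equations. Neither occurs over a closed base, and in the five-dimensional metric (\ref{gendgp}) they give only constant curvature.

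The classification describes the warp functions in the given product coordinates, so different entries may be isometric. It does not solve the ordinary warped product equations of types (i) and (ii) in general, as these contain the static vacuum equations. Our proof uses that there are exactly two warp functions, which makes (\ref{F1})--(\ref{F3}) overdetermined. The case of three or more fibres is left open.

\end{document}
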